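\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tG}{\widetilde\Gamma}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\numberwithin{equation}{section}

\title[Exact turning point formulas for difference equations]
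{Exact turning point formulas for difference equations and the domains where they hold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fedotov and Klopp showed that, in a small complex neighborhood of a simple
turning point, the equation $\psi(z+h)+\psi(z-h)+v(z)\psi(z)=0$ has analytic
solutions described by Airy functions up to a prescribed power of $h$. We prove an
exact formula $\psi=Au+hBu'$, where $u$ is an arbitrary solution to a model
differential equation and $A$, $B$ have Gevrey expansions of order one. The
turning point may have any order, and there may be several turning points with the
same momentum. The formula is global: it holds uniformly in every domain that
satisfies an explicit convexity condition with respect to the curves
$\im\int(p-\pi n)\,dz=\mathrm{const}$, $n\in\Z$, where $2\cos p+v=0$. For domains
with analytic boundary, this condition is necessary and sufficient for the formula
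to hold for all exponentially small perturbations of $v$. When it is violated,
even the leading Airy asymptotics fails for generic nearby potentials.
\end{abstract}

\maketitle

\section{Introduction, preliminaries, and main results}

\subsection{The problem}
This paper concerns the behavior, as $h\to+0$, of solutions to the difference
Schr\"odinger equation
\begin{equation}\label{eq:main}
\psi(z+h)+\psi(z-h)+v(z)\psi(z)=0
\end{equation}
with an analytic potential $v$. By a solution in an open set $\Omega\subset\C$ we
mean a function that is analytic in $\Omega$ and satisfies \eqref{eq:main} whenever
$[z-h,z+h]\subset\Omega$.

The WKB approximation for \eqref{eq:main} breaks down at the \emph{turning
points}, where $v=\pm2$. Fedotov and Klopp \cite[Theorem 1.4]{FK} treated a
turning point $z_0$ with $v'(z_0)\ne0$. Given an order $L$ and one of the three
standard Airy functions, they found a small $h$-independent neighborhood of $z_0$
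and a solution that has there a uniform expansion to order $L$ in terms of this
Airy function and its derivative.

We replace this expansion by an exact formula with control of all orders at once,
and we remove the condition $v'(z_0)\neq0$. Our main concern, however, is the size
of the neighborhood. One might hope that the asymptotics holds in any disk where
its ingredients make sense. This turns out to be false, and we find the geometric
condition that has to be added.

We first introduce the objects that appear in the statements.

\subsection{The complex momentum}
\subsubsection{Our assumptions}\label{ss:assume}
The complex momentum $p$ is the multivalued function given by $2\cos p+v=0$. Let
$U$ be a bounded simply connected domain. We assume that there is a function
$Q=-p^2$, analytic in $U$, such that
\begin{itemize}
\item $2\cosh\sqrt Q+v=0$ in $U$;
\item the function $g=\sinh\sqrt Q/\sqrt Q=\sin p/p$ does not vanish in $U$;
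\item $Q$ has $m$ zeros in $U$, counted with multiplicity, $1\le m<\infty$.
\end{itemize}
The turning points in $U$ are then the zeros of $Q$. We fix one of them, $z_0$,
and a branch of $g^{1/2}$.

These assumptions hold whenever $U$ contains just one turning point $z_0$, of any
order, and $v(z_0)=-2$. Indeed, the inverse function theorem defines $Q$ near $z_0$
with $Q(z_0)=0$. This germ continues along every path in $U\setminus\{z_0\}$, and it has no
monodromy around $z_0$. The case $v(z_0)=2$ reduces to this one, since
multiplying $\psi$ by $e^{i\pi z/h}$ changes the sign of $v$.

\subsubsection{The function $\zeta$}
Suppose that $z_0$ is the only zero of $Q$. We then fix a solution $\zeta$, analytic
near $z_0$, of
\begin{equation}\label{eq:zeta}
\zeta^m(\zeta')^2=Q,\qquad \zeta(z_0)=0 .
\end{equation}
In the statements that involve $\zeta$, and only there, we assume that it is
analytic in $U$. Then $\zeta'$ has no zeros. For $m=1$, this is the function used
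in \cite{FK}, where it is also required to be univalent.

\subsection{The comparison equation}
Let $\cO(V)$ be the space of functions analytic in $V$, and put
\[
\cL b=2Qb'+Q'b .
\]
The range $\cL\cO(U)$ has codimension $m-1$ in $\cO(U)$, see Lemma~\ref{le:L}. We
fix a complement $\cE$ to it, a norm on $\cE$, and an arbitrary $r\in\cO(U)$.
The \emph{comparison equation} is
\begin{equation}\label{eq:comp}
h^2u''=\bigl(Q+h^2(r+\eta)\bigr)u,\qquad \eta\in\cE .
\end{equation}
If $m=1$, then $\eta=0$, and for a suitable $r$ this is the Airy equation in the
variable $h^{-2/3}\zeta$.

\subsection{Stokes convex domains}
\subsubsection{The definition}
Throughout, $\Omega$ is a Jordan domain that contains all the zeros of $Q$,
satisfies $\overline\Omega\subset U$, and has a $C^1$ boundary $\Gamma$. We
parametrize $\Gamma$ counterclockwise by $z(s)$, with $\dot z=dz/ds\ne0$. The
momentum is a continuous function on the double cover
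\[
\tG=\{(z,p):\ z\in\Gamma,\ p^2=-Q(z)\},
\]
which is one closed curve for odd $m$ and two closed curves for even $m$. It
takes no values in $\pi\Z$ there.

\begin{Def}
A continuous function $\lambda:\tG\to\C\setminus\{0\}$ is \emph{proper} if a
continuous branch $\theta(s)$ of $\arg(\lambda\dot z)$ along $\tG$ never crosses a
multiple of $\pi$ downwards. That is, there are no $s_1<s_2$ and $j\in\Z$ with
$\theta(s_1)>\pi j>\theta(s_2)$. The domain $\Omega$ is \emph{Stokes convex} if
$p-\pi n$ is proper for every $n\in\Z$.
\end{Def}

If $\Gamma$ is real analytic, this says that none of the curves
$\im\int(p-\pi n)\,dz=\mathrm{const}$ touches $\Gamma$ from inside $\Omega$.

\subsubsection{Disks}\label{ss:disks}
On the circle $z=z_0+Re^{is}$, the function $\theta_n=\arg((p-\pi n)\dot z)$ satisfies
\begin{equation}\label{eq:disk}
\dot\theta_n=1+\re\frac{(z-z_0)p'}{p-\pi n}.
\end{equation}
The disk is Stokes convex if these expressions are nonnegative. Let $z_0$ be the only
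turning point, and let $R\to0$. Then $\dot\theta_0\to1+m/2$, and
$\dot\theta_n\to1$ uniformly in $n\ne0$. So \emph{all small disks centered at
$z_0$ are Stokes convex}. Each of them remains so when the turning point is split by a
sufficiently small perturbation of $v$.

As an example, take $p^2=iz$ and $U=\{|z|<\pi^2\}$. Then $\dot\theta_0=3/2$, and
for $n\neq0$
\[
\dot\theta_n\ge1-\frac{\sqrt R}{2(\pi-\sqrt R)} .
\]
Equality holds for $n=1$, $z=-iR$, $p=\sqrt R$, and at this point $\theta_1\in\pi\Z$.
Hence the disk $|z|<R$ is Stokes convex exactly when $R\le4\pi^2/9$. The
restriction comes from $n\neq0$, so it is specific to the difference equation.

\subsection{Notations}
We write $C$ and $c$ for positive constants that do not depend on $z$ and $h$. A
family $f(z,h)$ has the \emph{Gevrey expansion} $\sum h^lf_l$ in $V$ if there are
$C$ and $h_0>0$ such that
\begin{equation}\label{eq:gevrey}
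\Bigl|f(z,h)-\sum_{l<L}h^lf_l(z)\Bigr|\le C^LL!\,h^L
\quad\text{for all } L\ge1,\ z\in V,\ 0<h<h_0 .
\end{equation}
For $L=\lfloor1/(Ch)\rfloor$, the right-hand side is $O(e^{-c/h})$. Adding
$O(e^{-c/h})$ to $f$ preserves the expansion, because $e^{-c/h}\le L!\,(h/c)^L$.

A family $q_h$ is \emph{negligible} if it is analytic and $O(e^{-c/h})$ in an
$h$-independent neighborhood of $\overline\Omega$. We put
\[
(\psi_1,\psi_2)(z)=\psi_1(z+h)\psi_2(z)-\psi_1(z)\psi_2(z+h).
\]
For two solutions to \eqref{eq:main}, this Wronskian is $h$-periodic.

\subsection{Main results}
\subsubsection{Solutions in a Stokes convex domain}
The main theorem is the following.

\begin{Th}\label{th:main}
Let $\Omega$ be Stokes convex. For sufficiently small $h$, there exist functions
$A(\cdot,h)$ and $B(\cdot,h)$ analytic in $\Omega$, and $\eta(\cdot,h)\in\cE$, with
the following properties.
\begin{enumerate}
\item For every solution $u$ to \eqref{eq:comp}, the function
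\begin{equation}\label{eq:exact}
\psi=Au+hBu'
\end{equation}
is a solution to \eqref{eq:main} in $\Omega$.
\item $A$, $B$ and $\eta$ have Gevrey expansions in $\Omega$. Their coefficients
are analytic in $U$ and independent of $\Omega$, and $A_0=g^{-1/2}$, $B_0=0$.
\item If $\psi_1,\psi_2$ correspond to $u_1,u_2$, then
$(\psi_1,\psi_2)=h(u_1'u_2-u_1u_2')(1+O(h))$.
\end{enumerate}
The same holds, with the same $Q$ and the same expansions, if $v$ is replaced in
\eqref{eq:main} by $v+q_h$ with a negligible $q_h$.
\end{Th}

For a single turning point, the comparison equation can be made polynomial.

\begin{Cor}\label{cor:main}
Let $z_0$ be the only turning point, and let $\Omega$ be Stokes convex. There are
functions $\cA$, $\cB$ analytic in $\Omega$ and numbers $c_0(h),\dots,c_{m-2}(h)$,
all having Gevrey expansions, with $\cA_0=(g\zeta')^{-1/2}$ and $\cB_0=0$, such that
$\cA\,w(\zeta)+h\cB\,w'(\zeta)$ solves \eqref{eq:main} in $\Omega$ whenever
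\begin{equation}\label{eq:poly}
h^2w''(\zeta)=\Bigl(\zeta^m+h^2\sum_{j=0}^{m-2}c_j(h)\zeta^j\Bigr)w(\zeta).
\end{equation}
In particular, if $m=1$, then for every solution to the Airy equation $w''(x)=xw(x)$,
\begin{equation}\label{eq:airy}
\psi=h^{1/3}\cA\;w(h^{-2/3}\zeta)+h^{2/3}\cB\;w'(h^{-2/3}\zeta)
\end{equation}
is an exact solution to \eqref{eq:main} in $\Omega$.
\end{Cor}

\begin{proof}
Functions in the range of $\cL$ vanish at $z_0$ to order at least $m-1$. So we may take for
$\cE$ the span of $\zeta^j(\zeta')^2$, $0\le j\le m-2$. Put $\phi=(\zeta')^{-1/2}$
and $r=\phi''/\phi$. The substitution $u=\phi\,w(\zeta)$ turns \eqref{eq:comp} into
\eqref{eq:poly}, and \eqref{eq:exact} gives $\cA=A\phi+hB\phi'$ and
$\cB=B\phi\zeta'$.
\end{proof}

For $m=2$, the solutions to \eqref{eq:poly} are parabolic cylinder functions. For
$m=1$, divide $\cA$ and $\cB$ by $\cA(z_0,h)/\cA_0(z_0)$. Their coefficients then
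become those of \cite[Theorem 1.3]{FK}, which are determined by this normalization
\cite[Remark 3.1]{FK}. Since small disks are Stokes convex,
Corollary~\ref{cor:main} contains the main theorem of \cite{FK}. Moreover, one
solution serves for all orders $L$, one pair $\cA,\cB$ serves for all Airy
functions, and optimal truncation leaves an exponentially small error.

\subsubsection{The convexity condition is sharp}
Let $m=1$ and $w_j(x)=\mathrm{Ai}(e^{2\pi ij/3}x)$, $j\in\Z_3$. A family of
solutions, defined for all small $h$, has \emph{Airy behavior of type $j$} in a
domain if, locally uniformly there,
\[
\psi=h^{1/3}(\cA_0+o(1))\,w_j(h^{-2/3}\zeta)+h^{2/3}o(1)\,w_j'(h^{-2/3}\zeta).
\]
A potential uniformly close to $v$ in a neighborhood of $\overline\Omega$ has its
own $Q$, $g$ and $\zeta$. They are close to those of $v$, by the implicit function
theorem and Rouch\'e's theorem, and we use them to define Airy behavior for that potential.

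\begin{Th}\label{th:conv}
Assume that $\Gamma$ is real analytic and that $\Omega$ is not Stokes convex.
\begin{enumerate}
\item There is a negligible $q_h$ such that, for the potential $v+q_h$, property
{\rm(1)} of Theorem~\ref{th:main} cannot hold for all small $h$ with $\eta=O(1)$ and with
$A\to g^{-1/2}$, $B\to0$ locally uniformly in $\Omega$.
\item Let $m=1$. There are $j\in\Z_3$, a domain $\Omega'\supset\overline\Omega$ and
a ball $\cN\subset H^\infty(\Omega')$ centered at $v$ such that the potentials
having solutions with Airy behavior of type $j$ in $\Omega$ form a meager subset of
$\cN$.
\end{enumerate}
\end{Th}

Thus \emph{for a domain with analytic boundary, the full conclusion of
Theorem~\ref{th:main} holds if and only if the domain is Stokes convex}. We do not
claim that the asymptotics fails for each individual potential violating the
condition. Failure does occur for a very simple one.

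\begin{Pro}\label{pro:linear}
Let $v(z)=-2+iz$ and $U=\{|z|<4\}$. The only turning point in $U$ is $0$, and it is simple.
In $U$, the function $g$ does not vanish and $\zeta$ is analytic and univalent, so all
the standing assumptions of \cite{FK} hold. Nevertheless, for some $j$, there are
no solutions with Airy behavior of type $j$ in $U$.
\end{Pro}

\subsubsection{Ideas of the proof}
In section~\ref{s:formal} we construct $A$, $B$ and $\eta$ for which
\eqref{eq:exact} solves \eqref{eq:main} up to $O(e^{-c/h})$. The constant $c$ is
small, whereas the ratios of solutions in $\Omega$ can be as large as $e^{C/h}$. So
the error cannot yet be removed by a crude perturbation argument.

In section~\ref{s:linear} we solve the linearized problem with a loss of only
$h^{-2}$. The Euler--Maclaurin formula splits it into differential equations, one
for each $n\in\Z$. We estimate their solutions on $\Gamma$ only, where there are no
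turning points, and apply the maximum principle. Stokes convexity ensures that the
number of side conditions needed for this estimate equals the number of free constants.

In section~\ref{s:proof}, finitely many Newton steps make $c$ as large as we wish,
and a crude argument then finishes the proof. Theorem~\ref{th:conv} and
Proposition~\ref{pro:linear} are proved in section~\ref{s:conv}. Two geometric
lemmas are proved in section~\ref{s:geom}.

\subsection{Related results}
The complex WKB method for \eqref{eq:main} goes back to Buslaev and Fedotov
\cite{BF} and to Fedotov and Shchetka \cite{FS}; see the survey \cite{F3}. It
describes solutions in canonical domains, which contain no turning points. The work
closest to ours is \cite{FK}, which also reviews the literature on recurrence
relations on $\Z$. Fedotov studied two coalescing turning points in \cite{F1,F2}.
Recent applications to non-self-adjoint spectral problems are due to Klopp and
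Oltman \cite{KO} and to Shapiro \cite{Sh}.

For differential equations, the exact local reduction to a polynomial model with
$m-1$ parameters is due to Sibuya \cite{Si}; see also Hulek \cite{Hu}. For operators
with infinitely many phases, Aoki, Kawai, Koike and Takei \cite{AKKT1,AKKT2}
obtained a reduction to second order near a simple turning point, at the level of
formal series and microdifferential operators. Factorial bounds on formal
coefficients belong to that theory. Fruchard and Sch\"afke \cite{FrS} studied
analytic solutions to difference equations with small step, and their exponential
closeness, in horizontally convex domains.

Several of our tools are borrowed. The iteration with about $1/h$ steps in
section~\ref{s:formal} follows Neishtadt \cite{N}. The boundary arcs in
section~\ref{s:geom} are progressive paths in the sense of Olver \cite{O}, and the
cotangent kernel in section~\ref{s:proof} is familiar from \cite{BF,FK}. The
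Gaussian test function in section~\ref{s:conv} is modeled on H\"ormander's proof of
nonsolvability \cite{H}. Convexity along characteristics is a classical condition
for global holomorphic solvability, see Suzuki \cite{Su}.

We know of no earlier exact representation \eqref{eq:exact} for general $v$, and of no
earlier characterization of the domains where it holds. Domains containing turning
points of both kinds, $v=2$ and $v=-2$, are not considered here.

\section{The comparison equation and the operator $\cL$}\label{s:comp}

The vector $(u,hu')^T$ associated with \eqref{eq:comp} solves the system
\[
h\Phi'=N\Phi,\qquad N=N_0+h^2(r+\eta)J,\quad
N_0=\begin{pmatrix}0&1\\Q&0\end{pmatrix},\quad
J=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
We denote by $\Phi$ its fundamental matrix with $\Phi(z_0)=I$. The matrix
$T_t(z)=\Phi(z+th)\Phi(z)^{-1}$, $-1\le t\le1$, satisfies
\begin{equation}\label{eq:T}
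\partial_tT_t=N(z+th)T_t,\qquad T_0=I .
\end{equation}
Hence it is analytic in $(z,\eta,h)$, also for complex $h$ near $0$. For small $h$,
the matrices $T_t^{\pm1}$ and their $z$-derivatives are bounded when $z$ stays in a compact
subset of $U$ and $\eta$ in a bounded set.

For a row $F=(A,B)$, the left-hand side of \eqref{eq:main} evaluated on
\eqref{eq:exact} equals $\cH(F,\eta)\,(u,hu')^T$, where
\begin{equation}\label{eq:H}
\cH(F,\eta)=F(z+h)T_1(z)+F(z-h)T_{-1}(z)+v(z)F(z).
\end{equation}

\begin{Le}\label{le:L}
Let $V\subset U$ be a simply connected domain containing all the zeros of $Q$. Then
$\cL$ is injective on $\cO(V)$, its range has codimension $m-1$, and
$\cO(V)=\cL\cO(V)\oplus\cE$.
\end{Le}

\begin{proof}
If $\cL b=0$, then $Qb^2$ is constant. As $Q(z_0)=0$, we get $b=0$. The index
theorem for analytic differential operators \cite{M} states that, for a simply connected $V$, an operator of
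order $k$ whose leading coefficient has $m$ zeros in $V$ has index $k-m$ on
$\cO(V)$. This gives the codimension.

Suppose that $\cL b\in\cE$ with $b\in\cO(V)$. The differential equation continues $b$
along every path in $U\setminus Q^{-1}(0)$. Every loop in this set is homotopic to a
loop in $V\setminus Q^{-1}(0)$, so $b\in\cO(U)$. By the choice of $\cE$, we have
$\cL b=0$. The sum is therefore direct, and $\dim\cE=m-1$ completes the proof.
\end{proof}

\section{Asymptotic solutions}\label{s:formal}

Convexity plays no role in this section. We prove

\begin{Pro}\label{pro:formal}
There are a neighborhood $V$ of $\overline\Omega$ and, for small $h$, a row
$F_*=(A_*,B_*)$ analytic in $V$ and an element $\eta_*\in\cE$ such that
$\cH(F_*,\eta_*)=O(e^{-c/h})$ in $V$. They have Gevrey expansions in $V$, with
coefficients as described in Theorem~\ref{th:main}\,{\rm(2)}.
\end{Pro}

\subsection{The transport operator}
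Let $\chi_U$ map $U$ conformally onto the unit disk, and put
$V_\rho=\{|\chi_U|<\rho\}$. Fix $\rho_*<\rho_0<\rho_1<1$ with
$\overline\Omega\subset V_{\rho_*}$; we shall take $V=V_{\rho_*}$. We write
$|\cdot|_\rho$ for the supremum norm on $V_\rho$. Our unknown is a triple
$x=(\alpha,\beta,\eta)$, where $\alpha,\beta\in\cO(V_\rho)$, $\alpha(z_0)=0$ and
$\eta\in\cE$. We set
\[
\|x\|_\rho=|\alpha|_\rho+|\alpha'|_\rho+|\beta|_\rho+|\beta'|_\rho+\|\eta\|,
\qquad \Lambda x=(\cL\beta+\eta,\ 2\alpha').
\]

\begin{Le}\label{le:Lambda}
The operator $\Lambda$ is invertible, and $\|\Lambda^{-1}f\|_\rho\le C|f|_\rho$
uniformly in $\rho\in[\rho_0,\rho_1]$.
\end{Le}

\begin{proof}
Invertibility follows from Lemma~\ref{le:L}, and the bound on $\alpha$ is clear. The
open mapping theorem in the Fr\'echet space $\cO(V_{\rho_0})$ gives
$|\beta|_{\rho_*}+\|\eta\|\le C|f|_{\rho_0}$. On $V_{\rho_1}\setminus V_{\rho_*}$, the
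function $|Q|$ is bounded below. So Gronwall's inequality along the curves
$\arg\chi_U=\mathrm{const}$ bounds $\beta$ and $\beta'$ by $C|f|_\rho$ on
$V_\rho\setminus V_{\rho_*}$. The maximum principle extends the bound to $V_\rho$.
\end{proof}

\begin{Le}\label{le:expand}
For $F=g^{-1/2}(1+h\alpha,\ h\beta)$, one has
\begin{equation}\label{eq:expand}
h^{-2}g^{-1/2}\cH(F,\eta)=\Lambda x+f+h\cR(x,h),
\end{equation}
where $f\in\cO(U)^2$ does not depend on $x$ or $h$. Fix $R>0$. For
$\rho_0\le\rho-\delta<\rho\le\rho_1$, complex $|h|\le c\delta$, and
$\|x\|_\rho,\|\tilde x\|_\rho\le R$, the remainder is analytic in $(x,h)$, and
\begin{equation}\label{eq:R}
|\cR(x,h)|_{\rho-\delta}\le\frac C\delta,\qquad
|\cR(x,h)-\cR(\tilde x,h)|_{\rho-\delta}\le\frac C\delta\,\|x-\tilde x\|_\rho .
\end{equation}
\end{Le}

\begin{proof}
{\bf 1.} By \eqref{eq:T},
\[
T_{\pm1}=e^{\pm N_0}+hK_\pm+O(h^2),\qquad
K_\pm=Q'\int_0^1t\,e^{\pm(1-t)N_0}Je^{\pm tN_0}\,dt,
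\]
and $e^{\pm N_0}=\cosh\sqrt Q\pm gN_0$. With $c_t=\cosh(t\sqrt Q)$ and
$s_t=\sinh(t\sqrt Q)/\sqrt Q$,
\[
e^{\pm(1-t)N_0}Je^{\pm tN_0}=
\begin{pmatrix}\pm s_{1-t}c_t&s_{1-t}s_t\\c_{1-t}c_t&\pm c_{1-t}s_t\end{pmatrix}.
\]
The diagonal entries cancel in $K_++K_-$. The other two are invariant under
$t\mapsto1-t$, so the weight $t$ may be replaced by $1/2$. Thus $K_++K_-$ is the
off-diagonal part of $(e^{N_0})'$, that is, $(gN_0)'$.

{\bf 2.} For $F=g^{-1/2}(a,b)$, Taylor's formula now gives
\begin{equation}\label{eq:first}
\cH(F,\eta)=h\bigl(2gF'N_0+F(gN_0)'\bigr)+O(h^2)=hg^{1/2}(\cL b,\ 2a')+O(h^2).
\end{equation}
The remainder is at most $C|h|^2$ times the supremum of $|F|+|F'|+|F''|$ on
$[z-h,z+h]$. For $(a,b)=(\alpha,\beta)$ and $z\in V_{\rho-\delta}$, Cauchy's
inequality bounds this supremum by $C/\delta$.

{\bf 3.} For $(a,b)=(1,0)$, the term of order $h$ in \eqref{eq:first} vanishes.
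The parameter $\eta$ first appears at order $h^2$, with the factor
$\partial_Q(2\cosh\sqrt Q)=g$. So in this case
$\cH=h^2g^{1/2}\bigl((\eta,0)+f\bigr)+O(h^3)$.

As $\cH$ is linear in $F$, we obtain \eqref{eq:expand} and the first bound in
\eqref{eq:R}. The singularity of $\cR$ at $h=0$ is therefore removable. The second
bound follows from the first, taken on the ball of radius $2R$, and Cauchy's
inequality in $x$.
\end{proof}

\subsection{The proof of Proposition~\ref{pro:formal}}
{\bf 1.} Put $x_0=-\Lambda^{-1}f$, $R=\|x_0\|_{\rho_1}+1$, and
\[
x_{j+1}=x_0-h\Lambda^{-1}\cR(x_j,h).
\]
Given $k\ge1$, apply the two lemmas with $\delta=(\rho_1-\rho_0)/k$. There is a
constant $C_1$, independent of $k$, such that for $|h|\le1/(2C_1k)$ induction on $j\le k$ gives
\[
\|x_j-x_{j-1}\|_{\rho_1-j\delta}\le(C_1k|h|)^j,\qquad \|x_j\|_{\rho_1-j\delta}\le R .
\]
The iterates themselves do not depend on $k$. Taking $j=k$ and writing
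$\|\cdot\|=\|\cdot\|_{\rho_0}$, we get
\begin{equation}\label{eq:iter}
\|x_k\|\le R,\qquad \|x_k-x_{k-1}\|\le d_k:=(C_1k|h|)^k
\qquad\text{for } |h|\le\frac1{2C_1k}.
\end{equation}

{\bf 2.} The iterates are analytic in $h$. By \eqref{eq:iter}, the coefficient
$x^{(l)}$ of $h^l$ in $x_k$ is the same for all $k\ge l$, and
$\|x^{(l)}\|\le R(2C_1l)^l$. The series $\sum h^lx^{(l)}$ makes \eqref{eq:expand}
vanish formally. Hence each $x^{(l)}$ is obtained by applying $\Lambda^{-1}$ to a
differential polynomial in the preceding ones, with coefficients in $\cO(U)$. So it is
analytic in $U$ and independent of $\Omega$.

{\bf 3.} For small $h>0$, put $k=\lfloor1/(6C_1h)\rfloor$ and $x_*=x_{k-1}$. This
defines $F_*$ and $\eta_*$. For $x=x_*$, the right-hand side of \eqref{eq:expand}
equals $\Lambda(x_{k-1}-x_k)=O(6^{-k})=O(e^{-c/h})$.

For $j<k$, we have $d_{j+1}/d_j\le eC_1kh<1/2$. So if $1\le L<k$, then
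$\|x_*-x_L\|\le d_L$, and Cauchy's inequality for $x_L$ yields
\[
\Bigl\|x_*-\sum_{l<L}h^lx^{(l)}\Bigr\|\le d_L+2R(2C_1Lh)^L .
\]
If $L\ge k$, then $12C_1Lh\ge1$, and the left-hand side is at most
$R(L+1)(12C_1Lh)^L$. Since $L^L\le e^LL!$, this proves \eqref{eq:gevrey} for
$x_*$, and hence for $F_*$ and $\eta_*$. \qed

\section{The linearized problem on Stokes convex domains}\label{s:linear}

In this section $\Omega$ is Stokes convex, $\eta$ lies in a fixed bounded subset of
$\cE$, and $h$ is sufficiently small. All estimates are uniform in $\eta$.

\subsection{The result of this section}
Put $\Omega_h=\Omega+[0,h]$. For an analytic matrix function $X$, we set
\[
\|X\|_{k,\Omega}=\max_{0\le j\le k}\sup_\Omega|h^jX^{(j)}|,\qquad
\|X\|=\|X\|_{0,\Omega},
\]
and we define $\|X\|_{k,\Omega_h}$ in the same way. Let $\cC$ be the space of matrix
functions analytic in $\Omega$ and continuous in $\overline\Omega$. Since $\Gamma$
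is $C^1$, an analytic function with bounded derivative in $\Omega$ is Lipschitz, and
so belongs to $\cC$. We introduce the operators
\[
DX=hX'-[N,X],\qquad
\cM Y(z)=\int_0^1T_t(z)^{-1}Y(z+th)T_t(z)\,dt .
\]
With the notation $\widehat X=\Phi^{-1}X\Phi$, they become
\begin{equation}\label{eq:hat}
\widehat{DX}=h\widehat X',\qquad \widehat{\cM Y}(z)=\int_0^1\widehat Y(z+th)\,dt .
\end{equation}
Replacing $h^jX^{(j)}$ by $D^jX$ in the definition of the norms gives equivalent
norms, uniformly in $h$.

\begin{Pro}\label{pro:lin}
Fix $k\ge1$. If $E$ is analytic in $\Omega$ and $\|E\|_{k+4,\Omega}<\infty$, there
are a matrix function $X$ analytic in $\Omega_h$ and $\xi\in\cE$ such that
\[
\cM(DX+h\xi J)=E\ \text{ in }\Omega,\qquad
\|X\|_{k,\Omega_h}+\|\xi\|\le Ch^{-2}\|E\|_{k+4,\Omega}.
\]
\end{Pro}

\subsection{Two geometric lemmas}
Convexity enters only through the following statements, which are proved in
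section~\ref{s:geom}.

\begin{Le}\label{le:horiz}
Every nonempty intersection of $\Omega$ with a horizontal line is an interval.
\end{Le}

\begin{Le}\label{le:scalar}
Let $\lambda$ be one of the functions $2(p+\pi n)$, $n\in\Z$, or $2\pi n$,
$n\in\Z\setminus\{0\}$. There is a set $\Sigma(\lambda)\subset\tG$, consisting of
$m+2$ points if $\lambda=2p$ and of two points otherwise, such that every
$y\in C^1(\tG)$ vanishing on $\Sigma(\lambda)$ satisfies
\[
\max|y|\le Ch^{-1}\max|hy'-i\lambda y|,\qquad 0<h\le1 .
\]
Here $y'=\dot y/\dot z$, and $C$ does not depend on $n$.
\end{Le}

\subsection{Differential equations for the Fourier modes}
For $F\in\cC$ and $n\in\Z$, consider the equation
\begin{equation}\label{eq:mode}
(D-2\pi in)X=F .
\end{equation}
By \eqref{eq:hat}, its analytic solutions in $\Omega$ form an affine space of
dimension four, and they are $C^1$ up to $\Gamma$. On $\tG$ we put
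\[
\mu_\pm=\pm ip-\frac{hp'}{2p},\qquad
\Xi=\begin{pmatrix}1&1\\\mu_+&\mu_-\end{pmatrix},\qquad
(y_{ij})=\Xi^{-1}X\,\Xi .
\]
The matrices $\Xi^{\pm1}$ are bounded. Since $h\mu_\pm'+\mu_\pm^2=Q+O(h^2)$, we have
\[
\Xi^{-1}(N\Xi-h\Xi')=\operatorname{diag}(\mu_+,\mu_-)+O(h^2).
\]
Therefore \eqref{eq:mode} implies, with $C$ independent of $n$,
\begin{equation}\label{eq:y}
|hy_{12}'-2i(p+\pi n)y_{12}|+|hy_{11}'-2\pi in\,y_{11}|\le C(\|F\|+h^2\|X\|).
\end{equation}
The change $p\mapsto-p$ interchanges the columns of $\Xi$. It thus interchanges
$y_{12}$ with $y_{21}$, and $y_{11}$ with $y_{22}$. By the maximum principle,
\begin{equation}\label{eq:max}
\|X\|\le C\max_{\tG}\,(|y_{11}|+|y_{12}|).
\end{equation}

\begin{Le}\label{le:n}
For $n\ne0$, equation \eqref{eq:mode} has a solution with $\|X\|\le Ch^{-1}\|F\|$.
Neither $C$ nor the required smallness of $h$ depends on $n$.
\end{Le}

\begin{proof}
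Impose four linear conditions: $y_{12}=0$ on $\Sigma(2(p+\pi n))$, and $y_{11}=0$ on
$\Sigma(2\pi n)$. For a solution satisfying them, Lemma~\ref{le:scalar},
\eqref{eq:y} and \eqref{eq:max} give $\|X\|\le Ch^{-1}\|F\|+Ch\|X\|$. For small $h$,
this is the required bound. For $F=0$ it gives $X=0$. So the four conditions are
independent on the four-dimensional kernel, and they can be met for every $F$.
\end{proof}

\begin{Le}\label{le:0}
For $F\in\cC$, there are $X\in\cC$ and $\xi\in\cE$ such that
\[
DX+h\xi J=F,\qquad \|X\|+\|\xi\|\le Ch^{-1}\|F\| .
\]
\end{Le}

\begin{proof}
{\bf 1.} The scalar part of $F$ is handled by integration. So we assume that $F$
and $X$ are traceless. The solutions $(X,\xi)$ then form an affine space of
dimension $3+(m-1)=m+2$. We impose the $m+2$ conditions $y_{12}=0$ on $\Sigma(2p)$.
As before, it suffices to prove the estimate for solutions satisfying them.

If the estimate fails, there is a sequence $h\to0$ of such solutions with
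$\|X\|+\|\xi\|=1$ and $\|F\|=o(h)$. Passing to a subsequence, we assume that
$\xi\to\xi_0$ and that $X\to X_0$ locally uniformly in $\Omega$.

{\bf 2.} Write $X=\left(\begin{smallmatrix}a&b\\d&-a\end{smallmatrix}\right)$ and
$Q_h=Q+h^2(r+\eta)$. The equation reads
\[
hb'+2a=o(h),\qquad ha'-d+Q_hb=o(h),\qquad hd'-2Q_ha+h\xi=o(h).
\]
The first and third relations give $d'+Q_hb'+\xi=o(1)$. In the limit, we obtain
$a_0=0$, $d_0=Qb_0$ and $\cL b_0+\xi_0=0$. By Lemma~\ref{le:L}, $X_0=0$ and $\xi_0=0$.

{\bf 3.} Now $DX=F-h\xi J=o(h)$ uniformly in $\Omega$. By \eqref{eq:y} with $n=0$
and Lemma~\ref{le:scalar}, $y_{12}\to0$ and $y_{11}'\to0$ uniformly on $\tG$. The
functions $y_{11}$ are bounded, so a subsequence of them converges uniformly. Then
$X$ converges uniformly on $\Gamma$, and hence in $\overline\Omega$. Its limit is
$X_0=0$, which contradicts $\|X\|+\|\xi\|=1$.
\end{proof}

\subsection{The proof of Proposition~\ref{pro:lin}}
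{\bf 1.} Let $P_j$ be the $j$-th Bernoulli polynomial divided by $j!$. Thus
$P_0=1$, and for $j\ge1$ one has $P_j'=P_{j-1}$ and $\int_0^1P_j\,dt=0$. Moreover,
\begin{equation}\label{eq:bern}
P_j(t)=-\sum_{n\ne0}\frac{e^{2\pi int}}{(2\pi in)^j},\qquad 0\le t\le1,\quad j\ge2 .
\end{equation}
The function $D^{k+3}E$ belongs to $\cC$. Let $X_n$, $n\neq0$, be the solutions to
$(D-2\pi in)X_n=D^{k+3}E$ given by Lemma~\ref{le:n}. For $z\in\Omega$ and
$0\le t\le1$, put
\[
\cY(z,t)=\sum_{j=0}^{k+2}P_j(t)\,D^jE(z)
+\sum_{n\ne0}\frac{e^{2\pi int}}{(2\pi in)^{k+2}}\,X_n(z).
\]
The series converges uniformly together with its first $k$ derivatives in $t$, and
\begin{equation}\label{eq:Yest}
|\partial_t^j\cY|\le Ch^{-1}\|E\|_{k+4,\Omega}\quad(j\le k),\qquad
\int_0^1\cY\,dt=E .
\end{equation}
When we apply $D-\partial_t$, the finite sum telescopes. By \eqref{eq:bern},
\[
(D-\partial_t)\cY=\Bigl(P_{k+2}(t)+\sum_{n\ne0}\frac{e^{2\pi int}}{(2\pi in)^{k+2}}\Bigr)D^{k+3}E=0 .
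\]

{\bf 2.} Hence $\Phi(z)^{-1}\cY(z,t)\Phi(z)$ is annihilated by
$h\partial_z-\partial_t$. By Lemma~\ref{le:horiz}, the level sets of $z+th$ in
$\Omega\times[0,1]$ are connected. So this function equals $\widehat Y(z+th)$ for some
$Y$ analytic in $\Omega_h$. By \eqref{eq:hat} and \eqref{eq:Yest}, $\cM Y=E$.
Also, $(D^jY)(z+th)=T_t\,(\partial_t^j\cY)\,T_t^{-1}$, and therefore
\[
\|Y\|_{k,\Omega_h}\le Ch^{-1}\|E\|_{k+4,\Omega}.
\]

{\bf 3.} As $k\ge1$, the restriction of $Y$ to $\Omega$ lies in $\cC$.
Lemma~\ref{le:0} gives a solution to $DX+h\xi J=Y$ in $\Omega$ with
$\|X\|+\|\xi\|\le Ch^{-2}\|E\|_{k+4,\Omega}$. The domain $\Omega_h$ is simply
connected, since its horizontal sections are intervals. So this linear differential equation
continues $X$ to $\Omega_h$. Each point of $\Omega_h$ is reached from $\Omega$
along a segment of length at most $h$, and Gronwall's inequality changes the bound
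by a constant factor only. The bounds for $h^jX^{(j)}$, $j\le k$, follow by
differentiating the equation. \qed

\section{Proof of the main theorem}\label{s:proof}

We treat the potential $v+q_h$ directly. Put
\[
M(z)=\begin{pmatrix}-v(z)-q_h(z)&-1\\1&0\end{pmatrix}.
\]
Suppose that a matrix $\Psi$ is analytic in $\Omega_h$ and satisfies
$\Psi(z+h)=M(z)\Psi(z)$ for $z\in\Omega$. Then the entries of its first row solve
the scalar equation in $\Omega$. We look for $\Psi$ in the form $G\Phi$. For
$G$ analytic and invertible in $\Omega_h$ and $\eta\in\cE$, we define the
\emph{defect} $E$ of the pair $(G,\eta)$ by
\begin{equation}\label{eq:defect}
M(z)G(z)=G(z+h)T_1(z)\bigl(I+E(z)\bigr),\qquad z\in\Omega .
\end{equation}

\subsection{The proof of Theorem~\ref{th:main} up to two lemmas}

\begin{Le}\label{le:newton}
Fix $k\ge1$ and $a>0$. Suppose that $\eta=O(1)$ and that the defect of $(G,\eta)$ satisfies
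$\|E\|_{k+4,\Omega}=O(e^{-a/h})$. Then, for small $h$, there is a pair
$(G(I+X),\tilde\eta)$, with defect $\widetilde E$, such that
\[
\|X\|_{0,\Omega_h}+\|\tilde\eta-\eta\|=O(e^{-a/(2h)}),\qquad
\|\widetilde E\|_{k,\Omega}=O(e^{-3a/(2h)}).
\]
\end{Le}

\begin{Le}\label{le:crude}
Let $W$ be an analytic matrix function in $\Omega$ with
$|W|+|W'|\le\varepsilon\le h^2$. For small $h$, there is a matrix $Z$ analytic in
$\Omega_h$ such that $|Z-I|\le C\varepsilon/h$ and
$Z(z+h)=(I+W(z))Z(z)$ for $z\in\Omega$.
\end{Le}

We first deduce the theorem from these lemmas.

{\bf 1.} Take $F_*$ and $\eta_*$ from Proposition~\ref{pro:formal}. Let $G_*$ be the
matrix with rows $F_*(z)$ and $F_*(z-h)T_{-1}(z)$. In a fixed neighborhood of
$\overline\Omega$,
\[
G_*=g^{-1/2}\begin{pmatrix}1&0\\\cosh\sqrt Q&-g\end{pmatrix}+O(h),\qquad
\det G_*=-1+O(h).
\]
The rows of $G_*(z+h)T_1-MG_*$ are $\cH(F_*,\eta_*)+q_hF_*$ and $0$. So, for some
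$a>0$, the defect of $(G_*,\eta_*)$ is $O(e^{-a/h})$ in a fixed neighborhood of
$\overline\Omega$. By Cauchy's inequality, it is $O(e^{-a/h})$ in every norm
$\|\cdot\|_{k,\Omega}$.

{\bf 2.} By Gronwall's inequality, there is a constant $K$ such that
$|\Phi|\,|\Phi^{-1}|\le e^{K/h}$ in $\Omega_h$ whenever $\|\eta-\eta_*\|\le1$.
Choose an integer $j$ with $(3/2)^ja\ge2K+2$; it does not depend on $h$. Apply
Lemma~\ref{le:newton} $j$ times, starting from the norm $\|\cdot\|_{4j+1,\Omega}$.
We obtain a pair $(G,\eta)$ with
\[
G=G_*+O(e^{-c/h}),\qquad \eta=\eta_*+O(e^{-c/h}),\qquad
\|E\|_{1,\Omega}=O(e^{-(2K+2)/h}).
\]

{\bf 3.} Let $\Phi$ correspond to this $\eta$, and put $\Psi=G\Phi$. By
\eqref{eq:defect}, $M(z)\Psi(z)=\Psi(z+h)(I+\widehat E(z))$. By \eqref{eq:hat},
\[
|\widehat E|+|\widehat E'|\le Ch^{-1}e^{-(K+2)/h}.
\]
Apply Lemma~\ref{le:crude} to $W=\widehat E$. The matrix $\Psi Z$ satisfies
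$(\Psi Z)(z+h)=M(z)(\Psi Z)(z)$ for $z\in\Omega$. Moreover, $\Psi Z=G_\infty\Phi$, where
\[
G_\infty=G\,\Phi Z\Phi^{-1}=G\bigl(I+O(h^{-2}e^{-2/h})\bigr)=G_*+O(e^{-c/h})
\quad\text{in }\Omega_h .
\]
Let $(A,B)$ be the first row of $G_\infty$. Then (1) holds. Property (2) follows
from Proposition~\ref{pro:formal}, since all the corrections are exponentially small.
Finally,
\[
(\psi_1,\psi_2)(z)=\det G_\infty(z+h)\cdot h(u_1u_2'-u_1'u_2),
\]
which gives (3). \qed

\subsection{The proof of Lemma~\ref{le:newton}}
Take $X$ and $\xi$ from Proposition~\ref{pro:lin}, and put $\tilde\eta=\eta+\xi/h$.
The first estimate is immediate. The new coefficient matrix is $N+h\xi J$; let
$\widetilde T_1$ be its transfer matrix. By Duhamel's formula for \eqref{eq:T},
\[
T_1^{-1}\widetilde T_1=I+\cM(h\xi J)+O(\|\xi\|^2)
\]
in a fixed neighborhood of $\overline\Omega$. By \eqref{eq:hat},
\[
X_+:=T_1^{-1}X(z+h)T_1=X+\cM(DX).
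\]
Definition \eqref{eq:defect} gives
\[
I+\widetilde E=(T_1^{-1}\widetilde T_1)^{-1}(I+X_+)^{-1}(I+E)(I+X).
\]
In the norm $\|\cdot\|_{k,\Omega}$, each factor differs from $I$ by
$O(h^{-2}e^{-a/h})$. This norm is submultiplicative up to a constant. The linear
terms add up to $E-\cM(DX+h\xi J)=0$. Hence
$\|\widetilde E\|_{k,\Omega}=O(h^{-4}e^{-2a/h})$. \qed

\subsection{The proof of Lemma~\ref{le:crude}}
{\bf 1.} Extend $W$ to a Lipschitz function on $\C$, supported in a fixed disk, with
supremum and Lipschitz constant at most $C\varepsilon$. The product
\[
Z_0(z)=(I+W(z-h))\,(I+W(z-2h))\cdots
\]
has at most $C/h$ nontrivial factors. So $Z_0-I$ and the Lipschitz constant of $Z_0$
are $O(\varepsilon/h)$. Clearly, $Z_0(z+h)=(I+W(z))Z_0(z)$.

{\bf 2.} Put $\omega=Z_0^{-1}\bar\partial Z_0$ in $\Omega_h$. Since $W$ is analytic
in $\Omega$, we have $\omega(z+h)=\omega(z)$ for almost every $z\in\Omega$. By
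Lemma~\ref{le:horiz}, $\omega$ extends to an $h$-periodic function on the strip
$\Omega+\R$, and $\omega=O(\varepsilon/h)$. For bounded $h$-periodic functions $f$
on this strip, put
\[
\mathcal Kf(z)=\frac1h\int_{w\in\Omega+\R,\ 0<\re w<h}
\cot\frac{\pi(z-w)}h\;f(w)\,d^2w .
\]
The function $\mathcal Kf$ is continuous and $h$-periodic, and $\bar\partial\mathcal Kf=f$. The
bound $|\cot\pi t|\le C(1+1/\operatorname{dist}(t,\Z))$ gives
$\|\mathcal Kf\|_\infty\le C\|f\|_\infty$.

Hence the equation $Z_1=I-\mathcal K(\omega Z_1)$ has a periodic solution
$Z_1=I+O(\varepsilon/h)$. Put $Z=Z_0Z_1$. It satisfies the difference equation, and
$\bar\partial Z=Z_0(\omega Z_1+\bar\partial Z_1)=0$ in $\Omega_h$ in the sense of
distributions. So $Z$ is analytic there. \qed

\section{Domains that are not Stokes convex}\label{s:conv}

\subsection{An obstruction near a boundary point}\label{ss:obstr}
Let $\Omega$ be as in Theorem~\ref{th:conv}. A conformal map $\chi$ of $\Omega$ onto
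the unit disk extends univalently to a neighborhood of $\overline\Omega$. Define
$z(s)$ by $\chi(z(s))=e^{is}$, so that $\im s>0$ corresponds to $\Omega$.

For some $n$, the real analytic function $\arg((p-\pi n)\dot z)$ decreases through a
multiple of $\pi$ at some point of $\tG$. We may assume that this happens at $s=0$,
and we put $z_1=z(0)$. Replacing $(p,n)$ by $(-p,-n)$ if necessary, we may also
assume that the multiple is odd. This fixes a branch $p$ near $z_1$. The function
\[
S(s)=2\int_{z_1}^{z(s)}(p-\pi n)\,dz
\]
then satisfies $S'(0)<0$, and $\im S(s)>0$ for small real $s\ne0$. For a potential
$\tilde v$ close to $v$, with momentum $\tilde p$ close to $p$, we put
\[
\psi^{\tilde v}(z)=(\sin\tilde p)^{-1/2}\exp\Bigl(\frac ih\int_{z_1}^z\tilde p\,dz\Bigr).
\]

\begin{Pro}\label{pro:obstr}
Let $\Delta$ be a small disk centered at $z_1$. There are an open set
$\cV\Subset\Delta\cap\Omega$, a domain $\Omega'\supset\overline\Omega$, an open ball
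$\cN\subset H^\infty(\Omega')$ centered at $v$, and $\varepsilon_0>0$ with the
following property. For each $v_1\in\cN$, there is a family $q_h=O(e^{-c/h})$ in
$H^\infty(\Omega')$ such that, for every sufficiently small $h$, the equations with
potentials $v_1$ and $v_2=v_1+q_h$ cannot both have solutions in $\cV$ satisfying
\begin{equation}\label{eq:close}
|\psi_l/\psi^{v_l}-1|\le\varepsilon_0\ \text{ in }\cV\qquad(l=1,2).
\end{equation}
\end{Pro}

\begin{proof}
{\bf 1.} Choose $\sigma\in(0,1)$ and $c_0,C_0>0$ such that, for $|s|\le2\sigma$, one
has $z(s)\in\Delta$, $\re S'<-2c_0$ and $|S'|<C_0/2$. Choose $d>0$ with
$\im S(\pm\sigma)>2d$. Then take $\tau\in(0,\sigma)$ so small that
\[
C_0(e^{2\tau}-1)\le d/4,\qquad \Omega':=\{|\chi|<e^\tau\}\Subset U .
\]
Let $\gamma=z([-\sigma,\sigma]+i\tau)$, with endpoints $a_\pm=z(\pm\sigma+i\tau)$,
and let $\cV$ be a small neighborhood of $\gamma$. Denote by $S_1$ the function $S$
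built from the momentum $p_1$ of $v_1$. If $\cN$ is small, then on $[-\sigma,\sigma]+i\tau$ we have
$\re S_1'\le-c_0$, $|S_1'|\le C_0$ and $|S_1''|\le C$, and
\[
\im S_1(\pm\sigma+i\tau)\ge\im S_1(i\tau)+d .
\]
So $\im S_1$ attains its minimum on this segment at an interior point $s_0$. The
number $\kappa=-S_1'(s_0)$ is therefore real, and $c_0\le\kappa\le C_0$. We define
\[
q_h(z)=\exp\Bigl(\frac1h\Bigl(\kappa\bigl(e^{-is_0}\chi(z)-1\bigr)-\frac d2\Bigr)\Bigr).
\]
In $\Omega'$ one has $|e^{-is_0}\chi|\le e^{2\tau}$, and hence $|q_h|\le e^{-d/(4h)}$.

{\bf 2.} Suppose that both solutions exist. Put
$f(z)=e^{-2\pi in(z-z_1)/h}(\psi_1,\psi_2)(z)$. The two difference equations give
\[
f(z)-f(z-h)=e^{-2\pi in(z-z_1)/h}\,q_h\psi_1\psi_2 .
\]
Let $\mathcal I$ be the integral of this function over $\gamma$. By Cauchy's
theorem, $\mathcal I=\int_{a_+-h}^{a_+}f\,dz-\int_{a_--h}^{a_-}f\,dz$. Since
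$\psi^{v_2}=\psi^{v_1}(1+o(1))$, condition \eqref{eq:close} implies
\begin{equation}\label{eq:upper}
|\mathcal I|\le Ch\,e^{-d/h}\,|e^{iS_1(s_0)/h}| .
\end{equation}

{\bf 3.} On the other hand, writing $s=s_0+t$ on $\gamma$, we have
\[
\mathcal I=e^{-d/(2h)}e^{iS_1(s_0)/h}\int e^{\Theta(t)/h}\,\frac{\dot z}{\sin p_1}\,
(1+\epsilon(t,h))\,dt,
\]
where $|\epsilon|\le3\varepsilon_0+o(1)$ if $\varepsilon_0\le1$, and
\[
\Theta(t)=i\bigl(S_1(s_0+t)-S_1(s_0)\bigr)+\kappa(e^{it}-1).
\]
Here $\Theta(0)=\Theta'(0)=0$, $|\Theta''(0)|\le C$, and
$\re\Theta\le\kappa(\cos t-1)\le-ct^2$. By Laplace's method, for small $h$ the
integral with $\epsilon=0$ has modulus at least $c\sqrt h$. The contribution of
$\epsilon$ is at most $C\varepsilon_0\sqrt h$. These constants do not depend on
$v_1$. So for a sufficiently small $\varepsilon_0$,
\[
|\mathcal I|\ge c\sqrt h\,e^{-d/(2h)}\,|e^{iS_1(s_0)/h}| .
\]
This contradicts \eqref{eq:upper} for small $h$.
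\end{proof}

\subsection{The proof of Theorem~\ref{th:conv}}\label{ss:conv}
{\bf 1.} Let $\Delta$ be small. For bounded $\eta$, equation \eqref{eq:comp} has in
$\Delta$ a Liouville--Green solution
\[
u=p^{-1/2}\exp\Bigl(\frac ih\int_{z_1}^zp\,dz\Bigr)(1+O(h)),\qquad hu'=O(u),
\]
see \cite[Chapter 6, \S11]{O}. If $A\to g^{-1/2}$ and $B\to0$ locally uniformly in
$\Omega$, then $Au+hBu'=\pm\psi^v(1+o(1))$ in $\cV$, because $gp=\sin p$. By
Proposition~\ref{pro:obstr} with $v_1=v$, such a representation cannot exist for
both $v$ and $v+q_h$. One of the negligible families $0$ and $q_h$ thus has the
property claimed in (1).

{\bf 2.} Let $m=1$. Two of the three numbers $e^{2\pi ij/3}\zeta(z_1)$ have
arguments in $(-\pi,\pi)$ that differ by $2\pi/3$. For these two values of $j$, the
principal branches of $-\frac23(e^{2\pi ij/3}\zeta)^{3/2}$ near $z_1$ differ in
sign. By \eqref{eq:zeta}, one of them has derivative $ip$, and we choose this $j$. Recall that
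\begin{equation}\label{eq:Ai}
\mathrm{Ai}(x)\sim\frac{e^{-\frac23x^{3/2}}}{2\sqrt\pi\,x^{1/4}},\qquad
\mathrm{Ai}'(x)\sim-x^{1/2}\mathrm{Ai}(x),\qquad x\to\infty,\quad|\arg x|\le\pi-c .
\end{equation}
Let $\Delta$ and $\cN$ be small, and let $\tilde v\in\cN$. By \eqref{eq:Ai}, solutions
with Airy behavior of type $j$ for $\tilde v$ equal $\psi^{\tilde v}(1+o(1))$ in
$\cV$, up to a nonzero factor independent of $z$.

{\bf 3.} Let $\mathcal F_k$ be the set of $\tilde v\in\cN$ that have, for every
$h<1/k$, a solution in $\cV$ with $|\psi/\psi^{\tilde v}-1|\le\varepsilon_0$. By
Montel's theorem, $\mathcal F_k$ is closed in $\cN$. By
Proposition~\ref{pro:obstr}, it has no interior points. By step 2, every potential in $\cN$
having solutions with Airy behavior of type $j$ lies in the meager set
$\bigcup_k\mathcal F_k$. This proves (2). \qed

\subsection{The proof of Proposition~\ref{pro:linear}}
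{\bf 1.} The turning points are $0$ and $z_*=-4i\in\partial U$. The function
$p^2=4\arcsin^2\sqrt{iz/4}$ is a power series in $iz$ with nonnegative coefficients,
so $|p|<\pi$ in $U$. In particular, $g\neq0$. We have
$\int_0^zp\,dz=-2i(\sin p-p\cos p)$. Therefore
\[
\Bigl(\frac{\zeta'(0)}{\zeta'}\Bigr)^3=\frac{3(\sin p-p\cos p)}{p^3}
=\prod_{k\ge1}\Bigl(1-\frac{p^2}{j_k^2}\Bigr),
\]
where $j_k>\pi$ are the positive zeros of the Bessel function $J_{3/2}$, and
$\sum j_k^{-2}=1/10$. The product does not vanish in $U$, and the modulus of its argument is at
most $\sum\arcsin(\pi^2/j_k^2)\le\pi^3/20<\pi/2$. So $\zeta$ is analytic in $U$, and
$\re(\zeta'/\zeta'(0))>0$. As $U$ is convex, $\zeta$ is univalent.

{\bf 2.} Suppose that solutions of all three types exist in $U$. Near $z_*$, take
the branch $p$ that tends to $\pi$ as $z\to z_*$ in $U$. The function $\zeta$ has a
nonzero limit at $z_*$, so we can select $j$ as in step 2 of section~\ref{ss:conv}.
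Normalize the corresponding solution and multiply it by $e^{-i\pi(z-z_*)/h}$. We get
a solution $\varphi$ for the potential $-v$ such that, locally uniformly in $U$
near $z_*$,
\[
\varphi=\varphi^0(1+o(1)),\qquad
\varphi^0=(\sin p)^{-1/2}\exp\Bigl(\frac ih\int_{z_*}^z(p-\pi)\,dz\Bigr).
\]
Write $z=z_*+i\varrho e^{i\vartheta}$. Since $\re(\pi-p)>0$,
\[
i\int_{z_*}^z(p-\pi)\,dz=\tfrac23\zeta_*^{3/2},\qquad
\zeta_*=\varrho e^{i\vartheta}(1+O(\varrho)),
\]
where $\zeta_*$ solves \eqref{eq:zeta} for the potential $-v$ and the turning point
$z_*$. For a small fixed $\varepsilon>0$, the horizontal segment
\[
\ell=\{\im z=-4+\varepsilon,\ |\vartheta|\le5\pi/12\}
\]
lies in $U$. The function $\varphi^0$ is exponentially small near both ends of $\ell$.

{\bf 3.} Apply Corollary~\ref{cor:main} to $-v$ in a small disk centered at $z_*$,
with the Airy functions $\mathrm{Ai}(e^{\mp2\pi i/3}x)$. We may assume that this disk contains $\ell$.
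By \eqref{eq:Ai}, after normalization by factors of order $h^{-1/2}$ we obtain
solutions $\varphi_\pm$ that equal $\varphi^0(1+o(1))$ on the part of $\ell$ where
$\pm\vartheta\ge-\pi/4$. By Theorem~\ref{th:main}\,(3),
$|(\varphi_+,\varphi_-)|\ge c$.

The Wronskian $(\varphi,\varphi_\pm)$ is exponentially small near the end
$\vartheta=\pm5\pi/12$. By periodicity, it is exponentially small along $\ell$. The identity
\[
(\varphi_+,\varphi_-)\,\varphi=(\varphi,\varphi_-)\,\varphi_+-(\varphi,\varphi_+)\,\varphi_-
\]
now gives $\varphi=o(\varphi^0)$ at the midpoint of $\ell$. This contradicts step 2. \qed

\section{Proof of the geometric lemmas}\label{s:geom}

\subsection{Arcs of monotonicity}\label{ss:arcs}
Let $\theta:\R\to\R$ be continuous, with $\theta(s+s_*)=\theta(s)+2\pi k$ for some
$s_*>0$ and $k\in\Z$. Suppose that $\theta$ never crosses a multiple of $\pi$
downwards. Then $k\ge0$.

If $k=0$, the periodic function $\theta$ cannot take values on both sides of a
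multiple of $\pi$. So $\sin\theta$ does not change sign.

If $k\ge1$, put $s_j=\inf\{s:\theta(s)>\pi j\}$. Then $s_j<s_{j+1}$ and
$s_{j+2k}=s_j+s_*$. We have $\theta\le\pi j$ to the left of $s_j$, and
$\theta\ge\pi j$ to the right of it. Hence
\begin{equation}\label{eq:arcs}
(-1)^j\sin\theta\ge0\quad\text{on }[s_j,s_{j+1}].
\end{equation}

\subsection{Proof of Lemma~\ref{le:horiz}}
Multiplication by a nonzero real constant preserves properness. So the functions
$1-p/(\pi n)$, $n\neq0$, are proper. They converge uniformly to $1$ as $n\to\infty$, and a
downward crossing would persist under small perturbations. Hence the nonzero real
constants are proper.

The increment of $\arg\dot z$ along $\Gamma$ is $2\pi$. By \eqref{eq:arcs}, $\Gamma$
consists of two arcs, on each of which $\im z$ is monotone. A horizontal line
therefore meets $\Gamma$ in at most two connected pieces. The rest of the line has
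at most one bounded component, and the lemma follows. \qed

\subsection{Proof of Lemma~\ref{le:scalar}}
{\bf 1.} All the functions $\lambda$ in the lemma are proper. Let
$2\pi\nu(\lambda)$ be the total increment of $\theta=\arg(\lambda\dot z)$ along
$\tG$. For constant $\lambda$, we have $\nu=2$. For $\lambda=2(p+\pi n)$, the product
of the values of $\lambda\dot z$ on the two sheets is $4(Q+\pi^2n^2)\dot z^2$. The
function $Q+\pi^2n^2$ has $m$ zeros in $\Omega$ if $n=0$. It has none if $n\ne0$,
because $g\neq0$. By the argument principle, $\nu(2p)=m+2$, and $\nu=2$ in all the
other cases.

Put $f=hy'-i\lambda y$. Along any arc of $\tG$ from $a$ to $b$,
\begin{equation}\label{eq:duhamel}
y(b)=e^{\frac ih\int_a^b\lambda\,dz}y(a)
+\frac1h\int_a^be^{\frac ih\int_w^b\lambda\,dz}f(w)\,dw .
\end{equation}
If $\im(\lambda\,dz)\ge0$ along the arc, all the exponentials have modulus at most one.

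{\bf 2.} Consider a component of $\tG$ along which $\theta$ increases by $2\pi k$,
$k\ge1$. We include in $\Sigma(\lambda)$ the $k$ points $s_{2j}$ of
section~\ref{ss:arcs}. In total this gives $\nu(\lambda)$ points. Starting from
$s_{2j}$, we apply \eqref{eq:duhamel} forwards up to $s_{2j+1}$ and backwards down to
$s_{2j-1}$. By \eqref{eq:arcs}, we obtain the required estimate on this component,
with $C$ equal to the length of $\tG$.

{\bf 3.} It remains to consider a component with $k=0$. Such a component can exist only if
$\tG$ has two components and $\lambda=2(p+\pi n)$ with
$0<\pi|n|\le\max_{\tG}|p|$. Thus only finitely many $n$ are concerned. On this
component, $\im(\lambda\dot z)$ does not change sign.

We claim that it does not vanish identically. Otherwise, on the other component we
would have
\[
\im((-p+\pi n)\dot z)=2\pi n\,\im\dot z ,
\]
and this function changes sign only twice, by the proof of Lemma~\ref{le:horiz}.
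But on that component $\theta$ increases by $4\pi$, which forces at least four
changes of sign.

Now start from a point where $|y|$ is largest on the component. Apply
\eqref{eq:duhamel} along one full turn, in the direction for which
$\im(\lambda\,dz)\ge0$. This gives
\[
\max|y|\le e^{-c/h}\max|y|+Ch^{-1}\max|f| ,
\]
and the estimate follows. \qed

\end{document}
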